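\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[margin=1 in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\f}{\mathfrak f}
\newcommand{\n}{\mathfrak n}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\R}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\newcommand{\x}{\mathsf x}
\newcommand{\At}{\widetilde A}
\newcommand{\Pt}{\widetilde P}
\newcommand{\Kh}{\widehat K}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
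\newtheorem*{introA}{Theorem \ref{thm:torsion}}
\newtheorem*{introB}{Theorem \ref{thm:structure}}
\newtheorem*{introC}{Corollary \ref{cor:hilbert}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\title{Sharp thresholds for torsion in the lower central series of a free ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $A_n$ be the free associative ring on $n$ generators, and let $M_k$ be the ideal generated by its $k$-fold commutators. We prove that a prime $p\geq 5$ occurs in the torsion of $A_n/M_k$ for some $n$ exactly when $k\geq 2p^2-4p+1$, and for some $k$ exactly when $n\geq 3p^2-8p+2$. Below either threshold we describe $M_k$ by means of Kapranov's filtration on non-commutative differential forms, and we compute the Hilbert series of $A_n/M_k$ in characteristic $p$. Both thresholds come from the homology of the symmetric group on $p$ letters.
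\end{abstract}

\section{Introduction}
In \cite{JO}, Jordan and Orem relate the lower central series of a non-commutative algebra $A$ to the geometry of its abelianization. Put
$$L_1=A,\qquad L_k=[A,L_{k-1}],\qquad M_k=AL_k,\qquad N_k=M_k/M_{k+1}.$$
They prove that, for a locally free complex algebra of rank $n$, each $N_k$ is a natural vector bundle on $\Spec A/M_2$, whose fiber is read off from the free algebra $A_n$. The basic objects of the theory are thus the universal Lie nilpotent algebras $A_n/M_k$. These are defined over $\Z$. One wants to know what they are, and in which characteristics the answer changes. Since $A_n/M_k$ commutes with base change, the second question asks which primes occur in the torsion of $A_n(\Z)/M_k$.

The published answers concern small $k$ or small $n$. In characteristic zero, Feigin and Shoikhet \cite{FS} identified $A_n/M_3$ with the even differential forms under the Fedosov product. The algebra $A_n/M_4$ is described in \cite{EKM}, and Kerchev \cite{Ker} bounded the composition factors of $N_k$ and computed further cases. The study over $\Z$ was begun in \cite{BEJKL}, where $A_n(\Z)/M_3$ is shown to be torsion-free. Krasilnikov \cite{Kr} then found $3$-torsion in $A_5(\Z)/M_4$, and the torsion for $k=4$, an elementary abelian $3$-group, was determined in \cite{DK}. Pchelintsev proved that there is no torsion for $n\leq 3$ \cite{P1}, and no $p$-torsion with $p\geq5$ for $k=5$ \cite{P2}.

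Here we find, for every prime $p\geq 5$, the exact class and the exact rank at which $p$-torsion begins. Set
$$k_p=2p^2-4p+1,\qquad n_p=3p^2-8p+2.$$
Our main result is:

\begin{introA}
Let $p\geq5$ be prime.
\begin{enumerate}[(1)]
\item If $k<k_p$ or $n<n_p$, then $A_n(\Z)/M_k$ has no $p$-torsion.
\item The group $A_n(\Z)/M_k$ has $p$-torsion for $(n,k)=(n_p,k_p)$. For every $k\geq k_p$, it has $p$-torsion once $n$ is large enough.
\end{enumerate}
\end{introA}

For instance, only the primes $2$ and $3$ can occur when $k\leq30$ or $n\leq 36$, whereas $A_{37}(\Z)/M_{31}$ has $5$-torsion.

The paper is organized in the following way. Section \ref{sec:prelim} recalls Kapranov's NC-filtration $F^\bullet$ \cite{K}, and the Fedosov homomorphism $\phi$ from $A_n$ to the free superalgebra $\At$ on the $x_i$ and $\dd x_i$. In Section \ref{sec:forms} we filter $F^{k-1}/M_k$, and show that each graded piece is a quotient of an explicit module over an exterior algebra. In Section \ref{sec:free} we study these modules modulo $p$. Below the thresholds the homology of symmetric groups does not contribute to them, and we obtain:

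\begin{introB}
Let $p\geq 5$, and suppose that $k<k_p$ or $n<n_p$. Then, over any commutative $\Z_{(p)}$-algebra, $A_n/M_k$ is a free module, and
$$M_k=F^{k-1}A_n\,\cap\,\phi^{-1}\big(F^{\lfloor (k-1)/2\rfloor}\At\big).$$
\end{introB}

The same argument computes the Hilbert series. For a Laurent polynomial $w$, let $w_i$ be the result of raising each variable to the $i$th power. Define $\Phi_j[w]$ by
$$\sum_{j\geq0}\Phi_j[w]\,q^j=\exp\Big(\sum_{i\geq1}\sum_{\ell\geq2}\frac{q^{i(\ell-1)}}{i\ell}\sum_{r\mid\ell}\mu(r)\,w_{ir}^{\ell/r}\Big),$$
where $\mu$ is the M\"obius function. With $t=t_1+\cdots+t_n$, and $[z^{2r}]$ denoting a coefficient, put
\begin{equation}\label{eq:chi}
\chi_k=\sum_{j=0}^{k-2}\Phi_j[t]+\sum_{0\leq j<\lfloor\frac{k-1}2\rfloor}\ \sum_{r\geq k-1-j}[z^{2r}]\Big(\Phi_j\big[(1-z)t+z^{-1}\big]\prod_{i=1}^n(1-zt_i)\Big).
\end{equation}

\begin{introC}
The multigraded Hilbert series of $A_n/M_k$ is $\chi_k/\prod_i(1-t_i)$ in characteristic zero, and also in characteristic $p\geq 5$ if $k<k_p$ or $n<n_p$.
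\end{introC}

In particular, this gives the composition factors of the bundles of \cite{JO} (Corollary \ref{cor:bundles}). Finally, in Section \ref{sec:torsion} we construct a torsion element at the thresholds, from the group $H_{(p-1)(p-2)-1}(\Sg_p,\sgn)_{(p)}=\Z/p$.

We do not treat the primes $2$ and $3$, or the Lie quotients $L_k/L_{k+1}$. Above both thresholds, we do not compute the whole torsion subgroup or decide its vanishing for every pair $(n,k)$.

\section{Preliminaries}\label{sec:prelim}
From now on $p\geq5$ is fixed, and the ground ring is $\kk=\Z_{(p)}$, with residue field $\F=\F_p$. Let $V$ be free on $x_1,\ldots,x_n$, and put $A=T(V)$ and $S=\Sym V$. As $6$ is invertible, the free Lie superalgebra $\Lie(U)$ on a free supermodule $U$ is a free module, and the PBW theorem holds for it. We write $\Lie(c)$ for the multilinear part of the free Lie algebra on $c$ even letters, viewed as a module over the symmetric group $\Sg_c$. We also put
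$$j_p=p^2-2p-1,\qquad c_p=3p^2-8p-2,$$
so that $k_p=2j_p+3$ and $n_p=c_p+4$.

\subsection{The NC-filtration and Poisson algebras}
The free Poisson superalgebra on $U$ is $\Sym(U)\otimes\Phi(U)$, where
$$\Phi(U)=\Sym(\Lie_{\geq2}U).$$
The \emph{weight} of a product of Lie monomials is its number of brackets. In $T(U)$, the products of weight at least $e$ span the term $F^e$ of Kapranov's filtration. One has $F^eF^{e'}\subset F^{e+e'}$ and $[F^e,F^{e'}]\subset F^{e+e'+1}$. By PBW, $\gr_FT(U)$ is the free Poisson superalgebra, graded by weight. We write $P=\bigoplus_e P_e$ for $\gr_FA$.

We use the following containments of Bapat and Jordan \cite{BJ}. They hold in any associative algebra over a ring containing $1/6$ (see \cite{AE}, Section 3):
\begin{equation}\label{eq:BJ}
M_iM_l\subset M_{i+l-1},\qquad [M_i,L_l]\subset L_{i+l}\qquad\text{for $i$ odd.}
\end{equation}
Define $L_k$ and $M_k$ in a Poisson algebra by the same formulas as before. Applying \eqref{eq:BJ} to independent variables and taking symbols shows that it also holds in every Poisson $\kk$-algebra.

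Let $\g_i\subset P_{i-1}$ be the span of the $i$-fold brackets of elements of $S=\g_1$, and let $\g=\bigoplus\g_i$. Then $M_k\subset F^{k-1}$, and
\begin{equation}\label{eq:symbol}
M_k(P)\subset\gr_FM_k,\qquad \gr_F^{k-1}M_k=M_k(P)\cap P_{k-1}=S\g_k.
\end{equation}
For $j\geq0$ and $s\geq1$, put
$$E^j_{2j}=S\g_{2j+1},\qquad E^j_{2j+s}=\sum_{j_1+\cdots+j_s=j}S\g_{2j_1+2}\cdots\g_{2j_s+2}.$$
We filter $P_e$ by $\Gamma^j_e=\sum_{j\leq i\leq e/2}E^i_e$, and we put $Q^j_e=\Gamma^j_e/\Gamma^{j+1}_e$.

\begin{lem}\label{lem:gamma}
We have $\Gamma^0_e=P_e$ and $\Gamma^j_e\subset M_{2j+1}(P)$. If $e>2j$, then $\Gamma^j_e\subset M_{2j+2}(P)$.
\end{lem}
\begin{proof}
By \eqref{eq:BJ} and \eqref{eq:symbol}, $\g_i\g_l\subset S\g_{i+l-1}$ for odd $i$. So a factor of odd length in a product of Lie monomials can be merged with any other factor, which proves the first claim. For $s\geq 1$ we have $E^i_{2i+s}\subset\sum M_{2j_1+2}M_{2j_2+1}\cdots M_{2j_s+1}\subset M_{2i+2}$ in $P$. This gives the other two claims.
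\end{proof}

\subsection{The Fedosov homomorphism}
Let $\At$ be the free superalgebra on even generators $x_i$ and odd generators $\xi_i$. Let $\dd$ be the odd derivation with $\dd x_i=\xi_i$ and $\dd\xi_i=0$. As in \cite{CQ} and \cite{FS}, the product $a*b=ab+\frac12\dd a\,\dd b$ on the even part $\At^{ev}$ is associative. Let
$$\phi:A\to(\At^{ev},*),\qquad x_i\mapsto x_i,$$
be the resulting homomorphism, and put $\Pt=\gr_F\At$.

Give $\At^{ev}$ a second filtration: in degree $2r$ with respect to the $\xi_i$, let $\widehat F^e$ be $F^{e-r}\At$. The associated graded algebra of $(\At^{ev},*)$ is $\Pt^{ev}$, with its usual product and the bracket $\{a,b\}+\dd a\,\dd b$. Hence $\phi(F^e)\subset\widehat F^e$, and $\varphi=\gr\phi:P\to\Pt^{ev}$ is the algebra map determined by
\begin{equation}\label{eq:varphi}
\varphi(x_i)=x_i,\qquad\varphi\{a,b\}=\{\varphi a,\varphi b\}+\dd\varphi a\,\dd\varphi b.
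\end{equation}
Write $\varphi_j$ for its component with values in weight $j$.

\begin{lem}\label{lem:fedosov}
We have $\phi(M_{2j+1})\subset F^j\At$. Consequently, $\varphi_i$ kills $M_{2j+1}(P)$ for $i<j$.
\end{lem}
\begin{proof}
If $c\in F^j\At$, then $[b,c]_*\equiv\dd b\,\dd c$ modulo $F^{j+1}$. This element is closed, so its $*$-commutator with any $a$ is an ordinary commutator, and lies in $F^{j+1}$. Now use induction and \eqref{eq:symbol}.
\end{proof}

\section{Lower central series components and closed forms}\label{sec:forms}
Let $\Lambda$ be the exterior algebra on the $\xi_i$, so that
$$\Pt=S\otimes\Phi(V\oplus\Pi V)\otimes\Lambda.$$
When $x_i$ and $\xi_i$ stand inside a bracket, we call them \emph{letters} and write them as $\x_i\in V$ and $\eta_i\in\Pi V$. Let $\R$ be the $\Lambda$-module with odd generators $r_{il}=r_{li}$ and relations
$$r_{il}\xi_m+r_{lm}\xi_i+r_{mi}\xi_l=0.$$
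We write $\Phi_\Lambda$ for the functor $\Phi$ formed over $\Lambda$, and we put
$$G=\Phi_\Lambda\big(\R\oplus(\Pi V\otimes\Lambda)\big),\qquad \epsilon:G\to\Phi(V\oplus\Pi V)\otimes\Lambda,$$
where $\epsilon$ is induced by $r_{il}\mapsto\x_i\xi_l+\x_l\xi_i$. Give each of $r_{il}$, $\eta_i$, $\xi_i$ the \emph{$\sigma$-degree} $1$, and give the bracket $\sigma$-degree $-2$. Let $G_{j,b,\sigma}$ be the part of $G$ of weight $j$ and $\sigma$-degree $\sigma$ which is spanned by products of $b$ Lie monomials.

\begin{thm}\label{thm:cover}
Let $e\geq2j+2$ and $\sigma=2e-4j$. Then $Q^j_e$ has a finite decreasing filtration, with surjections
$$S\otimes G_{j,b,\sigma}\twoheadrightarrow\gr^bQ^j_e,$$
all natural in $V$. If $\Pt$ is filtered by the number of Lie factors of length at least two, then $\varphi_j:Q^j_e\to\Pt$ is filtered, and the composite $S\otimes G_{j,b,\sigma}\to\gr^b\Pt$ is $1\otimes\epsilon$.
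\end{thm}

We first prove a statement about free Lie algebras, and then bring in the product on $S$.

\subsection{Graded Lie algebras and Poisson superalgebras}
Any Poisson superalgebra $B$ gives an ordinary Lie algebra $B^{tw}$ on the same module: put $[a,b]=ab$ if $a$ and $b$ are odd, and $[a,b]=\{a,b\}$ otherwise. Indeed, for odd $a,b,c$ we have
\begin{equation}\label{eq:triple}
[a,[b,c]]=\{a,b\}c-\{a,c\}b,
\end{equation}
whose cyclic sum is zero. The other cases of the Jacobi identity are immediate.

For a $\Z/2$-graded ordinary Lie algebra $\mathfrak h=\mathfrak h_+\oplus\mathfrak h_-$, define a graded supercommutative algebra
$$K(\mathfrak h)=\textstyle\bigwedge\mathfrak h_-\big/\big(\ker(\bigwedge^2\mathfrak h_-\to\mathfrak h_+)\big).$$
Thus $K_1=\mathfrak h_-$ and $K_2=[\mathfrak h_-,\mathfrak h_-]$, and $\mathfrak h_+$ acts on $K$ by derivations.

Let $X$ be a free module of infinite rank. Let $\f=\Lie(X)$, graded by the parity of the length. Let $\PP$ be the free Poisson superalgebra on odd generators $\gen f$, depending linearly on $f\in X$. We grade $\PP$ by giving the generators degree $1$ and the bracket degree $-2$. The Lie map $\f\to\PP^{tw}$, $f\mapsto\gen f$, induces a map of graded algebras $\alpha:K(\f)\to\PP$.

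\begin{prop}\label{prop:alpha}
The map $\alpha$ is surjective in degrees $\geq2$, and bijective in degrees $\geq4$.
\end{prop}

For the proof we construct operators on an arbitrary $K=K(\mathfrak h)$.

Evaluation on four odd generators of $\PP^{tw}$ maps $\Lie(4)$ to the span of the six monomials $\{a,b\}cv$. By \eqref{eq:triple}, in the cokernel $\{a,b\}cv$ is symmetric in $b,c$ and skew in $c,v$, hence zero. Both modules have rank six, so the map is an isomorphism. Let $\lambda(a,b;c,v)\in\Lie(4)$ be the preimage of $\{a,b\}cv$. It is symmetric in $a,b$ and skew in $c,v$, and
\begin{equation}\label{eq:lambda}
[[a,[b,c]],v]=\lambda(a,b;c,v)-\lambda(a,c;b,v).
\end{equation}

\begin{lem}\label{lem:skew}
For $a,b,c,v,w\in K_1$, the element $\lambda(a,b;c,v)w\in K_3$ is alternating in $c,v,w$.
\end{lem}
\begin{proof}
Consider $\lambda(a,b;c,v)w+\lambda(a,b;c,w)v$. It is symmetric in $b,c$, by \eqref{eq:lambda} and $vw=-wv$. So it is symmetric in $a,b,c$, and also in $v,w$. Permuting the five arguments therefore gives ten elements $s_{il}$, indexed by the pairs in $\{1,\ldots,5\}$. Skew-symmetry of $\lambda$ gives $s_{il}+s_{lm}+s_{mi}=0$ for each triple. The four such equations on a set of four indices give $2s_{12}=2s_{34}$, and likewise for any two disjoint pairs. Hence all the $s_{il}$ are equal, and $3s_{il}=0$.
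\end{proof}

We may therefore define maps $(a,b):\bigwedge^\sigma K_1\to K_\sigma$ for $\sigma\geq2$, and $\nabla_a:\bigwedge^\sigma K_1\to K_{\sigma-1}$ for $\sigma\geq3$, by
\begin{align*}
(a,b)(c_1\cdots c_\sigma)&=\lambda(a,b;c_1,c_2)c_3\cdots c_\sigma,\\
\nabla_a(c_1\cdots c_\sigma)&=\sum_i(-1)^{i-1}(a,c_i)(c_1\cdots\widehat{c_i}\cdots c_\sigma).
\end{align*}
We also put $\nabla_a(bc)=[a,[b,c]]$. The map $(a,b)$ is linear over $\bigwedge K_1$, and \eqref{eq:lambda} gives
\begin{equation}\label{eq:star}
[a,[b,c]]\,\zeta=(a,b)(c\zeta)-(a,c)(b\zeta)\qquad(\deg\zeta\geq1).
\end{equation}
It follows that $\nabla_a(bc\zeta)=[a,[b,c]]\zeta+bc\nabla_a\zeta$ when $\deg\zeta\geq2$; if $\deg\zeta=2$, use \eqref{eq:star} twice. The right side depends on $b,c$ only through $[b,c]$. Hence $\nabla_a$ descends to $K_\sigma\to K_{\sigma-1}$ for $\sigma\geq4$. For $\deg\zeta\geq3$, the definitions and \eqref{eq:star} also give
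\begin{equation}\label{eq:ad}
\nabla_a(b\zeta)+b\nabla_a\zeta=(a,b)\zeta,\qquad \ad[a,b]\,(\zeta)=a\nabla_b\zeta-b\nabla_a\zeta.
\end{equation}

\begin{lem}\label{lem:nzd}
No nonzero element of $K(\f)_{\geq4}$ is annihilated by $K_1$.
\end{lem}
\begin{proof}
Let $\sigma\geq4$. For any $\mathfrak h$, let $a\in\mathfrak h_-$ act on $K_{\sigma-1}\oplus K_\sigma$ by left multiplication on the first summand and by $\nabla_a$ on the second. Let $\mathfrak h_+$ act by its derivations. This is a representation of $\mathfrak h$. For two elements of $\mathfrak h_-$ this is \eqref{eq:ad}. For the other pairs it holds because $\nabla$ is built from Lie polynomials, and so is $\mathfrak h_+$-equivariant.

Given $\zeta\in K_\sigma(\f)$, choose a basis vector $y$ of $X$ which does not occur in it. Let $\mathfrak h$ be the free Lie algebra on the remaining basis vectors. The part of $\f$ linear in $y$ is the free module $U(\mathfrak h)y$. So the part of $K_{\sigma+1}(\f)$ linear in $y$ is the quotient of $U(\mathfrak h)_+y\otimes K_\sigma(\mathfrak h)$ by the elements
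$$\sum_iu_iy\otimes a_i\zeta',\qquad\text{where } a_i\in\mathfrak h_-,\quad \sum_ia_iu_i=0,\quad\zeta'\in K_{\sigma-1}(\mathfrak h).$$
Send $uy\otimes\zeta''$ to $u^\dagger\cdot\zeta''$, where $\dagger$ is the antipode and the action is the one just defined. The displayed element goes to $-(\sum a_iu_i)^\dagger\cdot\zeta'=0$, so this map descends to the quotient. It sends $y\zeta$ to $\zeta$. Hence $y\zeta=0$ implies $\zeta=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alpha}]
Write $K=K(\f)$. By the choice of $\lambda$, the map $\alpha$ carries $\nabla_a$ to $\{\alpha a,-\}$. So its image is stable under multiplication by generators and, starting from degrees $\geq2$, under bracketing with generators. Multiplication by a Lie monomial of length $\ell\geq2$ has degree $2-\ell\leq0$. It is an iterated commutator of $\ell-1$ such bracketings and one such multiplication. Starting from a product of generators, we therefore reach every monomial of degree $\geq2$ without leaving the degrees $\geq1$. This proves surjectivity.

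For injectivity, form the ring of quotients
$$\Kh=\varinjlim_m\operatorname{Hom}_K(K_{\geq m},K_{\geq4}),$$
using sums of homogeneous maps, multiplied by composition. It is supercommutative, because $fg(\zeta\zeta')=\pm f(\zeta)g(\zeta')$. By Lemma \ref{lem:nzd}, the map $K\to\Kh$ is injective in degrees $\geq4$, and each $K_m$ has zero annihilator in $\Kh$. Hence a homogeneous derivation $D:K_{\geq m}\to K$ extends uniquely to $\Kh$, by $f\mapsto[D,f]$. This applies to $\nabla_a$ and to $\ad[a,b]=a\nabla_b-b\nabla_a$, and we have $\nabla_ab=(a,b)$ in $\Kh$.

For homogeneous $f\in\Kh$, let $\{f,-\}$ be the derivation with $\{f,a\}=-(-1)^{|f|}\nabla_af$ for $a\in K_1$. It sends $ab$ to $-\ad[a,b](f)$, so it is well defined on $K$. It maps $K_m$ into $K$ for large $m$, since $(\nabla_af)\zeta=\nabla_a(f\zeta)\mp f\nabla_a\zeta$. So it extends to $\Kh$. The Leibniz rule in $f$ and super skew-symmetry may be tested on $K_1$, where they are clear.

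The Jacobiator of this bracket is a derivation in each argument. It vanishes on triples from $K_2=\f_+$, because $\{\omega,-\}=\ad\omega$ for $\omega\in K_2$. Now a derivation $D$ which kills $K_2$ is zero: we have $D(a)b=D(b)a$, so $D(a)bc$ is symmetric in $a,b$ and skew in $b,c$, and hence vanishes. Thus $\Kh$ is a Poisson superalgebra.

We obtain a Poisson map $\PP\to\Kh$ with $\gen f\mapsto f$. The composite $\f\to\PP^{tw}\to\Kh^{tw}$ and the natural map $\f=K_1\oplus K_2\to\Kh^{tw}$ are Lie maps which agree on $X$. So the composite $K\to\PP\to\Kh$ is the natural map, which is injective in degrees $\geq4$.
\end{proof}

\subsection{The relations among closed forms}
\begin{proof}[Proof of Theorem \ref{thm:cover}]
Take $X=S$, so that $\f$ surjects onto $\g$. For $a,a',b,c\in\g$ of odd lengths, with lengths adding up to $2j+4$, we have
$$\{b,a\}\{a',c\}+\{b,a'\}\{a,c\}=\{b,\{aa',c\}\}-a\{b,\{a',c\}\}-a'\{b,\{a,c\}\}.$$
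By \eqref{eq:BJ} this lies in $S\g_{2j+3}$. So the product $\{a_1,a_2\}\cdots\{a_{\sigma-1},a_\sigma\}$ is alternating in the $a_i\in\g_-$, modulo the next term of $\Gamma$. For even $\sigma\geq4$, Proposition \ref{prop:alpha} now gives $S$-linear surjections
$$\pi:S\otimes\PP_\sigma\cong S\otimes K_\sigma(\f)\twoheadrightarrow S\otimes K_\sigma(\g)\twoheadrightarrow\bigoplus_jQ^j_{2j+\sigma/2},$$
where weight $j$ goes to the $j$th summand.

Let $\psi:S\otimes\PP\to\Pt$ be the $S$-linear extension of the Poisson map $\gen f\mapsto\dd f$. By \eqref{eq:varphi}, Lemma \ref{lem:fedosov} and induction on length, $\psi\alpha(a)=\dd\varphi_i(a)$ for a Lie monomial $a$ of length $2i+1$, and $\psi\alpha(a)=\varphi_i(a)$ for one of length $2i+2$. Hence $\varphi_j\pi=\psi$ in weight $j$.

We need two families of elements of $\ker\pi$. First, $\pi$ kills
$$(\gen{fg}-f\gen g-g\gen f)\PP_{\sigma-1},$$
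because $\PP_{\sigma-1}=\alpha(K_{\sigma-1})$ and the bracket of $P$ obeys the Leibniz rule. Thus $\pi$ factors through $\Phi(\Pi S)\otimes\Omega$, where $\Omega=S\otimes\Lambda$.

Second, $\pi$ kills the degree $\sigma$ part of the Poisson ideal of $\PP$ generated by the elements
$$\varrho=\gen{fg}\gen h+\gen{gh}\gen f+\gen{hf}\gen g.$$
Indeed, by the Leibniz rule this part is spanned by elements $\{\gen{f_1},\{\cdots\{\gen{f_i},\varrho q\}\cdots\}\}$, where $q\in\PP$ has degree $\sigma+i-2\geq2$. The image of $\varrho q$ in $K(\g)$ is zero, since $q$ is in the image of $\alpha$ and $\{fg,h\}+\{gh,f\}+\{hf,g\}=0$. The brackets become the operators $\nabla$ on $K(\g)_{\geq 4}$, so the whole element maps to zero.

Filter $\Phi(\Pi S)\otimes\Omega$ by the number of Lie factors, and give $Q^j_e$ the quotient filtration. Put $r(f,g)=\gen{fg}-f\gen g-g\gen f$, now regarded as a letter in $\Pi S\otimes\Omega$. Modulo products of two Lie factors, an iterated bracket with innermost entry $\varrho$ is the corresponding Lie monomial over $\Omega$ with innermost letter
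$$\bar\varrho(f,g,h)=r(f,g)\,\dd h+r(g,h)\,\dd f+r(h,f)\,\dd g.$$
Hence $\gr Q^j_e$ is a quotient of the part of $\Phi_\Omega(W)$ of weight $j$ and degree $\sigma$, where $W=(\Pi S\otimes\Omega)/(\bar\varrho)$.

The element $c(f,g,h)=r(fg,h)-fr(g,h)-gr(f,h)$ is symmetric in $f,g,h$, as one sees by expanding it. In $W$ we have
$$0=\bar\varrho(f,g,hh')-h\bar\varrho(f,g,h')-h'\bar\varrho(f,g,h)=c(h,h',g)\,\dd f+c(h,h',f)\,\dd g.$$
So $c(h,h',g)\,\dd f$ is skew in $f,g$ and symmetric in $g,h$, and therefore zero. Modulo the elements $c$, the module $W$ is generated by $\eta_i=\gen{x_i}$ and $r_{il}=r(x_i,x_l)$. The latter satisfy the relations of $\R$. Lie monomials of length at least two have $\sigma$-degree $\leq0$, so each monomial of positive $\sigma$-degree has a coefficient in $\Omega^{\geq1}$. Such a monomial vanishes if one of its letters is some $c(f,g,h)$. Thus $S\otimes G\to\Phi_\Omega(W)$ is onto in positive $\sigma$-degrees, which gives the required surjections.

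Finally, the Leibniz rule shows that $\gr\psi$ replaces the letter $\gen{x_i}$ by $\eta_i$, and the letter $\gen{x_ix_l}$ by $x_i\eta_l+x_l\eta_i+\x_i\xi_l+\x_l\xi_i$. So it induces $1\otimes\epsilon$.
\end{proof}

\begin{cor}\label{cor:filtration}
Let $h=\lfloor(k-1)/2\rfloor$. Then $F^{k-1}/M_k$ has a decreasing filtration, indexed lexicographically by the triples $(e,j,b)$ with $e\geq k-1$ and $j<h$, whose graded pieces are quotients of $S\otimes G_{j,b,2e-4j}$. Let $B$ be a term of this filtration, in a fixed multidegree. If $1\otimes\epsilon$ is injective modulo $p$ in that multidegree for all triples occurring in $B$, then $B$ is free and $\phi:B\to\At/F^h$ is split injective.
\end{cor}
\begin{proof}
By Lemma \ref{lem:gamma}, $P_e/\gr_F^eM_k$ is a quotient of $P_e/\Gamma^h_e$ for $e\geq k-1$. As $e\geq2h\geq2j+2$, Theorem \ref{thm:cover} supplies the filtration. The map $\phi$ is defined on $F^{k-1}/M_k$ by Lemma \ref{lem:fedosov}. Filter $\At^{ev}/F^h$ by $\widehat F$, then by weight, and then by the number of Lie factors. The graded pieces are free, and $\phi$ is filtered. A map from a finitely generated $\kk$-module to a free one is split injective if it is injective modulo $p$. So each graded piece of $B$ equals the corresponding part of $S\otimes G$, and embeds as a direct summand.
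\end{proof}

\section{Homology of symmetric groups and freeness}\label{sec:free}
This section verifies the hypothesis of Corollary \ref{cor:filtration} below the thresholds.

\begin{thm}\label{thm:inj}
Let $\sigma\geq1$. The map $\epsilon$ is injective modulo $p$ on $G_{j,b,\sigma}$ in each of these cases:
\begin{enumerate}[(a)]
\item $j<j_p$;
\item $n-\sigma<c_p$;
\item $j=j_p$ and $b\geq2$;
\item $j=j_p$, and we restrict to multidegrees with all entries less than $p$.
\end{enumerate}
\end{thm}

\subsection{Regular complexes}
In this subsection the coefficients may be $\kk$ or $\F$. We consider complexes of graded $\Lambda$-supermodules, where $\xi_i$ has \emph{internal degree} $1$. Differentials are odd and lower the homological degree, and signs are governed by parity alone. Tensor products of complexes are taken over $\Lambda$. If a finite group $H$ acts on $D$, then $D_{hH}$ is the tensor product over $H$ of $D$ with a free resolution of the trivial module.

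\begin{defn}
A complex is \emph{$c$-small} if each $H_i$ lies in internal degrees $<c+i$. A bounded below complex $D$ of finitely generated free modules is \emph{$a$-regular} if the generators of $D_i$ have internal degree $\leq2a+i$, and the truncation $\tau_{<0}D$ is $2a$-small.
\end{defn}

The basic example is
$$C=(V\oplus\kk u)\otimes\Lambda,\qquad\partial\x_i=u\xi_i.$$
Here $\x_i$ has internal degree $1$ and homological degree $0$, while $u$ is \emph{even}, of internal degree $0$ and homological degree $-1$. These are the last two terms of the Koszul resolution of $\kk$ over $\Lambda$, and the two preceding terms form the presentation of $\R$. So $H_0C=\R$ and $H_{-1}C=\kk$, and $C$ is $1$-regular. The map $\epsilon$ is induced by $H_0C\subset C_0$.

\begin{lem}\label{lem:regular}
Let $D^{(i)}$ be $a_i$-regular for $1\leq i\leq r$, and put $a=\sum a_i$. Let $M$ be a finitely generated free coefficient module. Let a finite group $H$ act on $M$, and on $\bigotimes D^{(i)}$ by permuting equal factors. Then $(M\otimes\bigotimes D^{(i)})_{hH}$ is $a$-regular, and in internal degrees $>2a$ its $H_0$ is $(M\otimes\bigotimes H_0D^{(i)})_H$.
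\end{lem}
\begin{proof}
Tensoring a $c$-small complex with a free complex whose generators obey the bound $2a'+i$ gives a $(c+2a')$-small complex. The module $\F$ has a free resolution obeying this bound with $a'=0$. Let $D$ be $a'$-regular. Then $D\otimes\F$ is $(2a'+1)$-small and $\tau_{<0}D\otimes^L\F$ is $2a'$-small. Hence $\tau_{\geq0}D\otimes^L\F$ is $(2a'+1)$-small. This says that the minimal free model $D^+$ of $\tau_{\geq0}D$ obeys the same bound on generators as $D$.

Replacing one factor at a time, we see that the cone of $\bigotimes D^{(i)+}\to\bigotimes D^{(i)}$ is $2a$-small. The source has no negative homology, and its $H_0$ is $\bigotimes H_0D^{(i)}$. This proves the lemma for trivial $H$. The general case follows from the spectral sequence of group homology.
\end{proof}

\begin{rem}
The multilinear parts of $C^{\otimes a}$ are the chain complexes of chessboard complexes. For these, the vanishing of negative homology is a case of the connectivity theorem of \cite{BLVZ}.
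\end{rem}

\subsection{Injectivity modulo $p$}
In this subsection the coefficients are $\F$. Let $U$ be a superspace with a fixed basis, placed in internal degree $0$. Consider $\Phi_\Lambda(W\oplus (U\otimes\Lambda))$ as a functor of a $\Lambda$-module $W$.

The \emph{content} $\nu$ of a Lie monomial records its number $m$ of letters from $W$, and the multiplicity of each basis vector of $U$. If the monomial has length $\ell$, its weight is $\ell-1$, and we define its \emph{cost} to be $\ell-2+2m$. The monomials of content $\nu$ span
$$\mathcal L_\nu(W)=(\mathcal L_\nu\otimes W^{\otimes m})_{\Sg_m},$$
where $\mathcal L_\nu$ is the corresponding part of a free Lie superalgebra, multilinear in $m$ even letters. A \emph{type} $\tau$ is a finite multiset of contents of length at least two, with multiplicities $b_\nu$. Weight and cost are extended additively to types. Our functor is the direct sum of the functors $\Phi^\tau=\bigotimes_\nu\Sym^{b_\nu}\mathcal L_\nu$.

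\begin{prop}\label{prop:multilinear}
Let $\tau$ have $a$ letters from $W$. Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $\tau$ has weight $<j_p$;
\item $\tau$ has cost $<c_p$;
\item $\tau$ has weight $j_p$, and either $\sum b_\nu\geq2$ or each basis vector of $U$ occurs fewer than $p$ times.
\end{enumerate}
Then $\Phi^\tau(\R)\to\Phi^\tau(C_0)$ is injective in multidegree $(1^N)$ for every $N>2a$.
\end{prop}

\begin{proof}
We discard all multidegrees which are not squarefree. This does not affect Lemma \ref{lem:regular} or its proof. Factors with $m=0$ are constant free modules, and we omit them. We use the classical fact that, for the trivial or the sign character $\chi$ over $\F$,
\begin{equation}\label{eq:Sp}
H_i(\Sg_p,\chi)=0\quad\text{unless}\quad i\equiv0\text{ or }-1\pmod{p-1}.
\end{equation}

The group $\Sg_b$ contains, with index prime to $p$, a product of iterated wreath products of $\Sg_p$. So $\Phi^\tau$ is a natural direct summand of a tensor product of functors $(\Sym^p)^{\circ r}\mathcal L_\nu$ with $p^r\leq b_\nu$. It suffices to treat this tensor product. Put
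$$\mathbf L_\nu=(\mathcal L_\nu\otimes C^{\otimes m})_{h\Sg_m},\qquad\mathbf SD=(D^{\otimes p})_{h\Sg_p}.$$
By Lemma \ref{lem:regular}, the value of the tensor product on $\R$ is $H_0(\bigotimes\mathbf S^r\mathbf L_\nu)$ in internal degree $N$. The projection $C\to C_0$ gives each factor a chain map to a free module in homological degree $0$, namely $(\Sym^p)^{\circ r}\mathcal L_\nu(C_0)$.

\smallskip\noindent\emph{Step 1: trimming.} Let $D$ be a regular complex with a chain map to a free module $Z$ in homological degree $0$. Write $\bar D=D\otimes_\Lambda\F$. Call $D$ \emph{good} if $H_0\bar D\to\bar Z$ is injective. To \emph{trim} a good complex is to replace it by the subcomplex $D'$ of its minimal model in homological degrees $\leq0$. Then $D'$ is still regular, $H_0D'\to H_0D$ is onto, and $D'_0\to Z$ is split injective.

We will show that each $\mathbf L_\nu$ is good, and that each of the $r$ applications of $\mathbf S$ gives a good complex if we trim beforehand. This suffices. Indeed, by Lemma \ref{lem:regular}, each trimming induces a surjection on $H_0$ of the whole expression in degree $N$. At the end we have a tensor product of trimmed complexes. Its $H_0$ lies in its degree $0$ term, and so injects into the target.

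\smallskip\noindent\emph{Step 2: $\mathbf L_\nu$ is good.} In a squarefree multidegree of total degree $m-i$, the homology of $\bar{\mathbf L}_\nu$ is $H_*(\Sg_i,\mathcal L_\nu)$, shifted down by $i$. The part of a free Lie superalgebra linear in one letter is a tensor algebra, so $\mathcal L_\nu$ is free over $\Sg_{m-1}$. Thus $i=0$ contributes $\bar Z$ to $H_0$, and $0<i<m$ contributes nothing. It remains to show that $H_m(\Sg_m,\mathcal L_\nu)=0$.

We follow the method of \cite{AK}. Lazard elimination \cite{Re} is the natural isomorphism
$$\Lie(W_1\oplus W_2)=\Lie(W_1)\oplus\Lie(T(W_1)\otimes W_2).$$
Iterating it gives
$$H_m(\Sg_m,\mathcal L_\nu)=\bigoplus_{w,c}H_m(\Sg_c,\Lie(c)\otimes w^{\otimes c}).$$
Here $w$ runs over the Hall words in $u$ and the basis of $U$, each viewed as an even or odd line, and $c$ times the content of $w$ is $\nu$. The only Hall word in $u$ alone is $u$.

Each of (i)--(iii) implies $c\leq m<p^2$. If $p\nmid c$, then $\Lie(c)$ is projective, by the Dynkin idempotent. Let $c=pc'$, so that $c'<p$. By Erdmann and Schocker (\cite{ES}, Theorem 10), $\Lie(c)$ is the kernel of a surjection from a projective module onto $\operatorname{Ind}_{\Sg_{c'}\wr\Sg_p}^{\Sg_c}\Lie(c')^{\otimes p}$. So the summand indexed by $(w,c)$ is
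$$H_{m+1}(\Sg_p,\Lie_{c'}(w)^{\otimes p}),\qquad\text{where }\dim\Lie_{c'}(w)\leq1.$$
Suppose that it is nonzero. By \eqref{eq:Sp}, the positive integer $m/p$ is $-1$ or $-2$ modulo $p-1$, so $m/p\geq p-3\geq2$. If $w=u$, then $c'=m/p\geq2$ and $\Lie_{c'}(u)=0$, as $u$ is even. So $w$ contains a basis vector of $U$, which occurs in $\nu$ at least $p$ times. Therefore
$$m\geq p(p-3),\qquad\ell\geq p(p-2),\qquad\ell-1\geq j_p,\qquad\ell-2+2m\geq c_p.$$
This contradicts each of (i)--(iii).

\smallskip\noindent\emph{Step 3: applying $\mathbf S$.} Let $D$ be trimmed, so that $\bar D$ has zero differential. In $\bar D^{\otimes p}$, every basis tensor has a stabilizer of order prime to $p$, except for the powers $w^{\otimes p}$. Such a power is squarefree only if $w$ has internal degree $0$; call these generators \emph{constant}. Hence $H_0(\overline{\mathbf SD})$ is the sum of $\Sym^p\bar D_0$, which embeds in $\Sym^p\bar Z$, and of a group $H_{pi}(\Sg_p,\chi)$ for each constant generator in homological degree $-i<0$. By \eqref{eq:Sp}, $\mathbf SD$ is good provided that no such $i$ is $0$ or $-1$ modulo $p-1$.

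Suppose $r\geq1$. Then $p(\ell-1)\leq j_p$ or $p(\ell-2+2m)<c_p$. The first inequality gives $\ell\leq p-2$, and the second gives $m\leq p-3$. In both cases $m<p$. So the constant generators of the trimmed $\mathbf L_\nu$ lie in degree $-m$, and they exist only if $\ell>m$. When they exist we thus have $1\leq m\leq p-3$. So the first application of $\mathbf S$ is good.

Suppose $r\geq2$. Then the weight is at least $p^2$, so we are in case (ii), and $p^r(\ell-2+2m)<3p^2$. This forces $r=2$ and $m=1$. After the first application of $\mathbf S$ and trimming, \eqref{eq:Sp} shows that the constant generators have $i\in\{1,2,p\}$. None of these is $0$ or $-1$ modulo $p-1$. So the second application is good as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
Place the letters $\eta_i$ in internal degree $0$. Fix the number $a$ of letters from $\R$, and the multidegree $\gamma$ with respect to the $\x_i$ and $\xi_i$. If the Lie factors have lengths $\ell_1,\ldots,\ell_b$, then $\sum(\ell_i-2)=j-b\geq 0$, and
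\begin{equation}\label{eq:degree}
|\gamma|=2a+\sigma+j-b>2a.
\end{equation}
By Lemma \ref{lem:regular}, this part of $G\otimes\F$ is $H_0$ of a complex $(M\otimes C^{\otimes a})_{h\Sg_a}$.

Let $V'$ be spanned by the $N$ variables with $\gamma_l=1$, and $V''$ by those with $\gamma_l\geq2$. Let $C'$ and $\R'$ be built from $V'$. Filter the complex, and the target of $\epsilon$, by the number $a''$ of letters from $V''$. On passing to graded pieces, $C$ is replaced by the direct sum of $C'\otimes\bigwedge V''$ and $V''\otimes\Lambda$. Since the target lies in homological degree $0$, it suffices to prove injectivity on $H_0$ of each graded piece.

Consider the summand with coefficients in $\bigwedge^iV''$, and put $a'=a-a''$. We have $2i\leq2\dim V''\leq a''+i$, so $i\leq a''$. Since $N=|\gamma|-a''-i$, equation \eqref{eq:degree} gives
$$N>2a',\qquad n\geq N+i\geq\sigma+(j-b+2a').$$
By the first inequality and Lemma \ref{lem:regular}, $H_0$ of this summand is a sum of modules $\Phi^\tau(\R')\otimes\bigwedge^iV''$ in multidegree $(1^N)$, with $U=V''\oplus\Pi V$. Each $\tau$ has weight $j$, has $b$ factors, and has cost $j-b+2a'\leq n-\sigma$. So Proposition \ref{prop:multilinear} applies in each of the cases (a)--(d).
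\end{proof}

\subsection{The lower central series below the thresholds}
\begin{thm}\label{thm:structure}
Suppose that $k<k_p$ or $n<n_p$. Then, over any commutative $\Z_{(p)}$-algebra, $A_n/M_k$ is a free module, and
$$M_k=F^{k-1}A_n\,\cap\,\phi^{-1}\big(F^{\lfloor (k-1)/2\rfloor}\At\big).$$
\end{thm}
\begin{proof}
If $k<k_p$, every triple in Corollary \ref{cor:filtration} has $j<j_p$. If $n<n_p$, every triple has $n-\sigma<c_p$, since $\sigma\geq4$. By Theorem \ref{thm:inj}, $F^{k-1}/M_k$ is free, and $\phi$ embeds it as a direct summand. This persists under base change, and $A/F^{k-1}$ is free by PBW.
\end{proof}

\begin{cor}\label{cor:hilbert}
The multigraded Hilbert series of $A_n/M_k$ is $\chi_k/\prod_i(1-t_i)$ in characteristic zero, and also in characteristic $p\geq 5$ if $k<k_p$ or $n<n_p$.
\end{cor}
\begin{proof}
For characteristic zero, choose $p$ with $k<k_p$. In either case it suffices to compute ranks. The first sum in \eqref{eq:chi} accounts for $A/F^{k-1}$, by the character formula for free Lie algebras. The graded pieces of $F^{k-1}/M_k$ are the modules $S\otimes G_{j,b,2e-4j}$.

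By \eqref{eq:degree} and Lemma \ref{lem:regular}, in positive $\sigma$-degrees $G\otimes\Q$ is the only homology of the complex
$$\Phi(V\oplus\Pi V\oplus\Q u)\otimes\Lambda,$$
where $\x_i$ and $u$ have $\sigma$-degrees $0$ and $-1$. Mark $\x_i$ by $t_i$, both $\eta_i$ and $\xi_i$ by $zt_i$, and $u$ by $z^{-1}$. The piece indexed by $(e,j)$ has $z$-degree $2r$, where $r=e-j$. In even $z$-degree, the parity of a monomial is that of its homological degree. So the Euler characteristic is the coefficient of $z^{2r}$ in the supercharacter $\Phi_j[t-zt+z^{-1}]\prod_i(1-zt_i)$.
\end{proof}

\begin{cor}\label{cor:bundles}
Let $B$ be a finitely generated, locally free complex algebra of rank $n$, in the sense of \cite{JO}. Then the vector bundle $N_k(B)$ on $\Spec B/M_2$ is filtered by Schur functors $\mathbb S_\lambda\Omega^1$ of the cotangent bundle. The multiplicity of $\lambda$ is the coefficient of the Schur polynomial $s_\lambda$ in $\chi_{k+1}-\chi_k$.
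\end{cor}
\begin{proof}
By \cite{JO}, Section 4, $N_k(B)$ is the natural bundle associated with the fiber of $N_k(A_n)$ at the origin, and the composition factors of this fiber are $GL_n$-modules. Its character is $\chi_{k+1}-\chi_k$, by Corollary \ref{cor:hilbert}.
\end{proof}

\begin{example}
We find $\chi_4-\chi_3=\Phi_2[t]-s_{(1^4)}=s_{(2,1)}+s_{(2,2)}$, in agreement with \cite{EKM}. For $N_4$ the formula gives
$$\chi_5-\chi_4=\Phi_3[t]-s_{(1^6)}+\sum_{r\geq3}\big(s_{(2)}s_{(1^{2r-2})}+s_{(1)}s_{(2,1^{2r-2})}+s_{(2,2,1^{2r-2})}\big).$$
\end{example}

\section{Torsion at the thresholds}\label{sec:torsion}
The first case left open by Step 2 of Proposition \ref{prop:multilinear} is a Lie monomial with $p(p-3)$ letters from $\R$ and $p$ copies of one other letter. We now show that it does produce torsion.

\begin{thm}\label{thm:torsion}
Let $p\geq5$ be prime.
\begin{enumerate}[(1)]
\item If $k<k_p$ or $n<n_p$, then $A_n(\Z)/M_k$ has no $p$-torsion.
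\item The group $A_n(\Z)/M_k$ has $p$-torsion for $(n,k)=(n_p,k_p)$. For every $k\geq k_p$, it has $p$-torsion once $n$ is large enough.
\end{enumerate}
\end{thm}

The coefficients are again $\kk$. Put $m=p(p-3)$, and let $N\geq n_p$ have the same parity as $n_p$. Note that $N>2m$. Build $C$ from $x_1,\ldots,x_N$, and let $T$ be the part of multidegree $(1^N)$ in the complex of $\Sg_p$-modules
$$\Lie(p)\otimes\sgn\otimes(\Sym^{p-3}C)^{\otimes p}.$$
Put $Y_N=(H_0T)_{\Sg_p}$. As $\Sym^{p-3}C$ is a summand of $C^{\otimes(p-3)}$, Lemma \ref{lem:regular} shows that $T$ has no negative homology, and that $H_0T$ is obtained by replacing $C$ with $\R$.

\begin{lem}\label{lem:class}
The torsion subgroup of $Y_N$ is $\Z/p$. Multiplication by $\xi_{N+1}\xi_{N+2}$ maps it isomorphically onto that of $Y_{N+2}$.
\end{lem}
\begin{proof}
Consider the exact sequence $0\to H_0T\to T_0\to\cdots\to T_{-m}\to0$. In homological degrees $>-m$, each basis monomial of $(\Sym^{p-3}C)^{\otimes p}$ contains some letter $\x_i$, in exactly one factor. A $p$-cycle permutes these monomials freely, so these terms of $T$ are projective. The last term is $\Lie(p)\otimes\sgn$, since $u$ is even. By dimension shifting, the torsion of $Y_N$ is $H_m(\Sg_p,\Lie(p)\otimes\sgn)$.

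In the PBW filtration of the regular representation of $\Sg_p$, the smallest term is $\Lie(p)$ and the top quotient is trivial. The other quotients are induced from subgroups of order prime to $p$, and so are projective. Hence the torsion is $H_{m+1}(\Sg_p,\sgn)$. Now $H_{s(p-1)-1}(\Sg_p,\sgn^{\otimes s})=\Z/p$ over $\kk$ for all $s\geq1$, and $m+1=s(p-1)-1$ with $s=p-2$ odd.

For the last claim, multiplication by $\xi_{N+1}\xi_{N+2}$ is an equivariant chain map, and it is bijective on $T_{-m}$.
\end{proof}

Add a variable $x_0$, and let $\gamma=(p,1^N)$ be a multidegree in $x_0,\ldots,x_N$. Send a product $r_1\cdots r_{p-3}\in\Sym^{p-3}\R$ to the average, over all orderings, of $\ad r_1\cdots\ad r_{p-3}(\eta_0)$. Substituting into $\Lie(p)$ gives a map
$$\iota:Y_N\to G_{j_p,1,N-c_p}$$
with image in multidegree $\gamma$. The sign character appears because $\eta_0$ is odd.

Theorem \ref{thm:cover} gives only a surjection from $S\otimes G$, and $\varphi$ takes values in a torsion-free module. So we need a finer invariant to see that the torsion survives.

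\begin{lem}\label{lem:detect}
There is a linear map $\Theta$ from the part of $P$ of multidegree $\gamma$ to $Y_N$, such that:
\begin{enumerate}[(1)]
\item $\Theta$ kills $M_{k_p}(P)$;
\item $\Theta(g\{x_{N+1},x_{N+2}\})=\Theta(g)\,\xi_{N+1}\xi_{N+2}$;
\item if $y\in Y_N$ and $g\in\Gamma^{j_p}$ represents the image of $\iota(y)$ in $\gr^1Q^{j_p}$, then $\Theta(g)=y$.
\end{enumerate}
\end{lem}
\begin{proof}
Replace $x_0$ by variables $z_1,\ldots,z_p$. The part of $P$ of multidegree $\gamma$ is the module of $\Sg_p$-coinvariants of the part $P^{ml}$ which is multilinear in the $z_l$ and $x_i$. So it is enough to construct an equivariant map $P^{ml}\to H_0T$.

Let $\mathcal E\supset\Pt$ be the free Poisson superalgebra on these variables $v$, their differentials $\dd v$, and an even element $u$ with $\dd u=0$. Define an odd derivation $\delta$ of both operations by
$$\delta v=u\,\dd v,\qquad\delta(\dd v)=\{u,v\},\qquad\delta u=0.$$
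Then $\dd\delta+\delta\dd=\{u,-\}$, as one checks on generators. Suppose that even elements $a,b$ satisfy $\delta a=u\,\dd a$ and $\delta b=u\,\dd b$. Then
\begin{align*}
\delta\{a,b\}&=u\,\dd\{a,b\}+\dd a\,\{u,b\}-\{u,a\}\,\dd b,\\
\delta(\dd a\,\dd b)&=\{u,a\}\,\dd b-\dd a\,\{u,b\}.
\end{align*}
By \eqref{eq:varphi} and induction, it follows that
\begin{equation}\label{eq:cycle}
\delta\varphi(g)=u\,\dd\varphi(g)\qquad\text{for all }g\in P.
\end{equation}

Let $\n\subset\mathcal E$ be the ordinary ideal generated by all Lie monomials other than $\xi_1,\ldots,\xi_N$. Let $\mathcal E^{ml}$ be the part of $\mathcal E$ of degree one in each pair $v,\dd v$. Modulo $\n^2$, an element of $\mathcal E^{ml}$ is a combination of single Lie monomials of length at least two, with coefficients in the exterior algebra on $\xi_1,\ldots,\xi_N$.

Let $\mathfrak a$ be the abelian Lie algebra on $u,\x_1,\ldots,\x_N$. Map these Lie monomials to
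$$\mathfrak a\ltimes\Lie\Big(\bigoplus_l\Sym(\mathfrak a)\,\dd z_l\Big),$$
by killing the letters $z_l$ and $\dd x_i$. Then keep the component in which each $\dd z_l$ carries an element of $\Sym^{p-3}\mathfrak a$. This defines an equivariant map $\theta:\mathcal E^{ml}\to T$.

We claim that $\theta\delta=\partial\theta$. Since $\delta\mathcal E\subset\n$, the derivation $\delta$ acts on $\n/\n^2$, linearly in the $\xi_i$. There it changes one letter of a Lie monomial at a time, in one of three ways:
\begin{itemize}
\item it replaces $\x_i$ by $u$, with coefficient $\xi_i$;
\item it replaces $\dd x_i$ by $\{u,\x_i\}$;
\item it replaces $\dd z_l$ by $\{u,z_l\}$.
\end{itemize}
All other terms of the Leibniz rule lie in $\n^2$. The first change induces $\partial$, and $\theta$ kills the results of the other two. This proves the claim.

For $g\in P^{ml}$, the right side of \eqref{eq:cycle} lies in $\n^2$. Hence $\theta\varphi$ maps $P^{ml}$ to the cycles $H_0T\subset T_0$. Let $\Theta$ be the induced map on coinvariants.

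The elements in (1)--(3), and those of the second filtration term of $Q^{j_p}$, are specializations of multilinear elements of the same kind. So we may check (1)--(3) on $P^{ml}$. There $\theta\varphi=\theta\varphi_{j_p}$, so (1) follows from Lemma \ref{lem:fedosov}; in particular $\Gamma^{j_p+1}$ is killed. Claim (2) follows from \eqref{eq:varphi}, since $\theta$ kills $\n^2$. For (3), Theorem \ref{thm:cover} shows that $\theta\varphi_{j_p}$ kills the second filtration term and is given by $\theta\epsilon$ on $\gr^1$. On the image of $H_0T$, the map $\theta\epsilon$ is the inclusion $H_0T\subset T_0$.
\end{proof}

The next lemma lets us increase $k$. It is a Poisson version of the tensor product arguments in \cite{DK2} and \cite{Hr}.

\begin{lem}\label{lem:raise}
Let $y_1,y_2,y_3$ be variables which do not occur in $g\in P$. If $g\{y_1,\{y_2,y_3\}\}\in M_{k+2}(P)$, then $g\{y_1,y_2\}\in M_k(P)$.
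\end{lem}
\begin{proof}
Let $B=P/M_k(P)$, and let $B'=\kk[s,s',c]/(c^2)$, with $\{s,s'\}=c$ central. Expand a $(k+2)$-fold bracket of pure tensors in the Poisson algebra $B\otimes B'$. In a nonzero term, exactly one of the $k+1$ brackets is taken in $B'$. The $B$-component of such a term is obtained from an element of $M_{i+1}(B)$ by $k-i$ further brackets. One of $i$, $i+1$ is odd, so by \eqref{eq:BJ} this component lies in $M_k(B)=0$. Thus $M_{k+2}(B\otimes B')=0$.

The substitution $y_2\mapsto y_2\otimes s$, $y_3\mapsto 1\otimes s'$, fixing the other variables, sends $g\{y_1,\{y_2,y_3\}\}$ to $g\{y_1,y_2\}\otimes c$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
We may localize at $p$. Part (1) is then contained in Theorem \ref{thm:structure}.

For (2), take $k=k_p$ and $N=n_p$, and work in multidegree $\gamma$ with $n=N+1$ variables. Let $\kappa$ generate the torsion of $Y_N$. Then $\iota(\kappa)\in G_{j_p,1,4}$ belongs to the triple $(k_p-1,j_p,1)$ of Corollary \ref{cor:filtration}. Lift its image to $f\in F^{k-1}/M_k$. Then $pf$ lies in the next term $B$ of the filtration.

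Each triple occurring in $B$ has $j<j_p$, or has $j=j_p$ and $b\geq2$, or has $\sigma\geq6$ and hence $n-\sigma<c_p$. By Theorem \ref{thm:inj}, $\phi$ is split injective on $B$. As $\phi(pf)$ is divisible by $p$, we have $pf\in pB$. Changing $f$ by an element of $B$, we may therefore assume that $pf=0$. Choose a representative of $f$ in $F^{k-1}$, with symbol $\bar f\in P_{k-1}$. Then $\Theta(\bar f)=\kappa\neq0$ by Lemma \ref{lem:detect}(3). By Lemma \ref{lem:detect}(1) and \eqref{eq:symbol}, $f$ is nonzero, so it has order $p$.

Next we remove one variable. Let $y$ be a new variable, and let $f_y$ be the image of $f$ under the derivation $x_0\mapsto y$. This is a torsion element of multidegree $(p-1,1^{N+1})$. It vanishes, by Theorem \ref{thm:inj}(a),(d) and Corollary \ref{cor:filtration}. Put $f'=f(x_1,x_1,x_2,\ldots,x_N)$. The derivation $x_1\mapsto y$ sends $f'$ to
$$f(x_1,y,x_2,\ldots,x_N)+f_y|_{x_0=x_1}.$$
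This is $f$ with its variables renamed, so it is nonzero. Hence $f'$ has order $p$ in $A_{n_p}/M_{k_p}$.

Finally, let $k=k_p+2i+i'$ with $i\geq 0$ and $i'\in\{0,1\}$. Multiply the representative of $f$ by $i$ triple commutators and $i'$ simple commutators, all in distinct new variables. Call the result $g\in F^{k-1}$. Then $pg\in M_k$ by \eqref{eq:BJ}.

Suppose that $g\in M_k$. Then its symbol lies in $M_k(P)\subset M_{k_p+2i}(P)$. Applying Lemma \ref{lem:raise} $i$ times, we find that $M_{k_p}(P)$ contains the product of $\bar f$ with $i+i'$ simple brackets in new variables. But $\Theta$ is nonzero on this product, by Lemmas \ref{lem:class} and \ref{lem:detect}(2). This contradicts Lemma \ref{lem:detect}(1). So $g$ has order $p$ in $A/M_k$.
\end{proof}

\begin{cor}
For $p\geq5$, the least $k$ such that some $N_k(A_n(\Z))$ has $p$-torsion is $2p(p-2)$. The least such $n$ is $3p^2-8p+2$.
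\end{cor}
\begin{proof}
The lower bounds follow from $N_k\subset A/M_{k+1}$. The element $f'$ maps to zero in $A/M_{k_p-1}$, which has no $p$-torsion. So it lies in $N_{k_p-1}$, and $k_p-1=2p(p-2)$.
\end{proof}

\begin{rem}
If we put $p=3$ in the definition of $Y_N$, no letters from $\R$ remain, and the class $\kappa$ becomes the element $[\eta,[\eta,\eta]]$ for an odd $\eta$. The Jacobi identity kills only three times this element. For larger $p$, the class $\kappa$ resembles the $p$-Jacobi identity which Etingof \cite{Et} found for Lie algebras in tensor categories of characteristic $p$.
\end{rem}

\end{document}
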